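\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Interacting Quantum Field Theory in Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We construct the Wigner functional of an interacting scalar field in two spacetime dimensions, for every stable polynomial interaction, at any coupling and without ultraviolet cutoff. On a circle of length $L$, all energy eigenstates and thermal states are represented by finite signed measures, which have a density with respect to the free vacuum functional. For the interacting vacuum, we prove that the total variation lies between $e^{cL}$ and $e^{CL}$, with $0<c\le C<\infty$. Its logarithmic negativity is therefore ultraviolet finite and extensive. At weak coupling, the negativity is nonzero but smaller than any power of the coupling.
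\end{abstract}

\section{Introduction}

A state of Classical Statistical Mechanics is a probability distribution on phase space. In 1932, Wigner found its quantum counterpart \cite{Wigner}, and in the following decade Groenewold and Moyal supplied the corresponding product and dynamics \cite{Groenewold,Moyal}. The Wigner function need not be positive. Hudson proved in 1974 that, among pure states, only the Gaussians have a nonnegative one \cite{Hudson}. The integral $\|W\|$ of its absolute value later became a standard measure of nonclassicality \cite{Kenfack}, and $\log\|W\|$ is known as the Wigner logarithmic negativity, or mana \cite{Albarelli}.

Mr\'owczy\'nski and M\"uller introduced the Wigner functional of a scalar field in 1994, together with its formal equation of motion \cite{MM}. Free scalar, electromagnetic and fermionic fields were then treated in \cite{CZ,GC,Mrowczynski}. In 2021, Cembranos and Skowronek obtained the vacuum and one-particle functionals of these fields from the star-eigenvalue equation \cite{CS}. For interacting fields, they outlined a formal perturbation series. On the mathematical side, Amour, Jager and Nourrigat defined Wigner functions relative to a Gaussian measure on an infinite-dimensional phase space, and proved their integrability for Schwartz states in which finitely many modes are excited \cite{AJN}.

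Negativity in extended systems has been studied more recently. There is numerical evidence that the mana of Potts chains is extensive \cite{WCS}. Negativity produced by nonlinearities has been analysed for inflationary perturbations \cite{IV} and for trigonometric gates acting on an oscillator, where it lies beyond all orders in the gate strength \cite{Rainaldi}. Benedetti, Dabholkar and Dalmonte have argued that no field theory vacuum is a limit of qudit stabilizer states \cite{BDD}. That argument applies equally to free fields, so it does not decide the sign of the Wigner functional.

To our knowledge, the Wigner functional has not been constructed for any interacting relativistic field without ultraviolet cutoff, and no volume law has been proved for its negativity. In this work we do both for the $P(\phi)_2$ models,
\begin{equation}\label{H}
H=H_0+\lambda V,\qquad V=\int_{\T}dx\,\wick{P(\phi(x))}.
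\end{equation}
Here $H_0$ is the free Hamiltonian of mass $m>0$ on a circle $\T$ of length $L\ge1$, $\lambda>0$, and $P$ is any real polynomial of even degree $D\ge4$ with positive leading coefficient. We prove three results.
\begin{enumerate}
\item Every state $\rho$ with $\tr(\rho e^{2\tau H})<\infty$ for some $\tau>0$ has a Wigner functional $W_\rho$, which is a finite signed measure, and $\|W_\rho\|\le e^{CL}\tr(\rho e^{2\tau H})$.
\item At every coupling, the vacuum $\Omega$ satisfies $cL\le\log\|W_\Omega\|\le CL$, with $c>0$ and $C$ independent of $L$.
\item For fixed $L$ and small $\lambda$, one has $0<\|W_\Omega\|-1\le C\exp(-c\lambda^{-2/D})$.
\end{enumerate}
No mass gap or decay of correlations is assumed for the interacting theory. The first two results therefore hold at critical points and in multiphase regions as well.

Section 2 defines the Wigner functional and lists the known facts that we use. Section 3 gives an existence criterion for any bosonic field, and section 4 verifies it for the Hamiltonian (\ref{H}). The lower bound on the negativity is derived in section 5, and weak coupling is treated in section 6. Section 7 contains the conclusions.

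\section{Wigner functional}

We set $\hbar=1$ and $\omega=(-\partial_x^2+m^2)^{1/2}$. Dividing each Schr\"odinger functional by that of the free vacuum identifies Fock space with $L^2(\mu)$, where $\mu$ is the Gaussian measure with covariance $(2\omega)^{-1}$. The free vacuum becomes the constant function $1$, and $H_01=0$.

The functional Wigner transform of \cite{MM,CS} involves a Lebesgue measure in infinite dimensions, so we work with its Fourier transform. We say that a state $\rho$ \emph{has a Wigner functional} if there is a finite signed measure $W_\rho$, on pairs of real distributions $(\phi,\pi)$, such that
\begin{equation}\label{def}
\int e^{i\phi(f)+i\pi(g)}\,dW_\rho=\tr\left(\rho\,e^{i\hat\phi(f)+i\hat\pi(g)}\right)
\end{equation}
for all smooth real $f,g$. Such a measure is unique and has total mass one. Its total variation obeys $\|W_\rho\|\ge1$, with equality exactly when it is positive. The free vacuum functional $W_0$ of \cite{CZ,CS} is the Gaussian measure under which $\phi$ and $\pi$ are independent, with covariances $(2\omega)^{-1}$ and $\omega/2$.

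Let $\Phi$ be the Gaussian field on $\R\times\T$ with covariance $\Gamma^{-1}$, where $\Gamma=-\nabla^2+m^2$. We write $\Phi_t$ for its value at Euclidean time $t$ and $\E$ for its expectation. The pairing $(\cdot,\cdot)$ is bilinear, and $\|g\|_\pm^2=(\bar g,\Gamma^{\pm1}g)$. We use four known facts. The first three are standard in constructive field theory \cite{SHK,HK,Simon,GJ}.

\begin{itemize}
\item[(i)] The Fourier truncations of $V$ converge to $V$ in every $L^p(\mu)$, $p<\infty$. The operator $H$ is essentially self-adjoint on $\mathcal C=\mathrm{Dom}(H_0)\cap\bigcap_{p<\infty}L^p(\mu)$. It has compact resolvent, and its eigenvectors lie in $\mathcal C$. The normalized ground state $\Omega$, of energy $E_0$, is unique and strictly positive.

\item[(ii)] The field $\Phi_0$ has law $\mu$ and is independent of the process $\Phi_t-e^{-|t|\omega}\Phi_0$. The Feynman--Kac--Nelson formula reads
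\begin{equation}\label{FKN}
\langle F,e^{-\tau H}G\rangle=\E\left[\overline{F(\Phi_0)}\,e^{-\lambda U(\Phi)}\,G(\Phi_\tau)\right],\qquad U(\Phi)=\int_{[0,\tau]\times\T}\wick{P(\Phi)}.
\end{equation}
The analogous formula holds when a linear term $\phi(f)$ is added to $V$.

\item[(iii)] Hypercontractivity gives $\|F(\Phi_0)G(\Phi_\tau)\|_p\le\|F\|_2\|G\|_2$ for $1\le p\le2/(1+e^{-m\tau})$. It also gives $\|X\|_q\le(q-1)^{D/2}\|X\|_2$ for $q\ge2$ and any Wick polynomial $X$ of degree at most $D$.

\item[(iv)] Let $Z_1,\dots,Z_r$ be centered, jointly Gaussian vectors. If their joint covariance is at most $p$ times its block diagonal part, then $\E\prod_iF_i(Z_i)\le\prod_i\|F_i(Z_i)\|_p$ for all $F_i\ge0$ \cite[Theorem 1]{CDP}.
\end{itemize}
Fact (iv) extends to infinite Gaussian families by conditioning on finite subfamilies and using Fatou's lemma.

Until section 6 we absorb $\lambda$ into $P$, so that $\lambda=1$. We fix $\tau_0>0$ and take $\tau\ge\tau_0$. The letters $c,C$ denote positive constants that may depend on $m$, $P$, $\tau_0$ and the Lebesgue exponents involved, but not on $L$ or $\tau$. Finally, $n$ is the power of two for which $\ell=L/n\in[1,2)$.

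\section{Bosonic Fock states}

Choose a smooth real orthonormal basis $b_1,b_2,\dots$ of $L^2(\T)$ and define the annihilation functionals
\begin{equation}
\alpha_j=\frac{1}{\sqrt2}\left(\phi(\omega^{1/2}b_j)+i\pi(\omega^{-1/2}b_j)\right).
\end{equation}
Under $W_0$ they are independent, each with density $(2/\pi)e^{-2|\alpha_j|^2}$. Let $a_j$ be the corresponding operators, and let $\Pi_M$ be the parity operator of the first $M$ modes. For a unit vector $\Psi$, the Wigner function of these modes is $(2/\pi)^M\langle\Psi,\Delta(\alpha)\Psi\rangle$ \cite{Royer}, where $\alpha\in\mathbb C^M$ and
\begin{equation}\label{Delta}
\Delta(\alpha)=e^{2\alpha\cdot a^\dagger-2\bar\alpha\cdot a}\,\Pi_M=e^{-2|\alpha|^2}e^{2\alpha\cdot a^\dagger}\,\Pi_M\,e^{2\bar\alpha\cdot a}.
\end{equation}
Its density relative to $W_0$ is therefore $w_M(\alpha)=e^{2|\alpha|^2}\langle\Psi,\Delta(\alpha)\Psi\rangle$. This is the Gaussian Wigner function of \cite{AJN} for the reduced state. We need to control it as $M\to\infty$.

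For a complex sequence $\beta$ with finitely many nonzero entries, let $S_\beta=e^{2\bar\beta\cdot a}$. More precisely, $S_\beta$ is the adjoint of the operator $e^{2\beta\cdot a^\dagger}$ defined on the span of the coherent vectors with finitely many excited modes. In the Bargmann representation it is the translation $\Psi(z)\mapsto\Psi(z+2\bar\beta)$. If $\beta\in\mathbb C^M$ and $\Psi\in\mathrm{Dom}(S_\beta)$, then
\begin{equation}\label{shiftid}
w_M(\alpha)=e^{2|\alpha-\beta|^2}\left\langle S_\beta\Psi,\Delta(\alpha-\beta)S_\beta\Psi\right\rangle.
\end{equation}
On the span of the coherent vectors, this follows by splitting the exponentials in (\ref{Delta}). For general $\Psi$, let $\mathcal N$ be the number operator and $0<\theta<1$. The operator $S_{\beta/\theta}\theta^{\mathcal N}$ is bounded, so by continuity (\ref{shiftid}) holds for the vector $\theta^{\mathcal N}\Psi$ and the parameter $\beta/\theta$. Since $S_{\beta/\theta}\theta^{\mathcal N}\Psi=\theta^{\mathcal N}S_\beta\Psi$, we can let $\theta\to1$.

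The parameter $\beta$ can be chosen separately at each point $\alpha$. Fix radii $R_j\ge1$ with $\sigma=\sum_je^{-2R_j^2}<\infty$, and call $\beta$ \emph{admissible} if it has finitely many nonzero entries and $|\beta_j|\le R_j$ for all $j$. Suppose that
\begin{equation}\label{criterion}
\Psi\in\mathrm{Dom}(S_\beta)\quad\text{and}\quad\|S_\beta\Psi\|\le K\qquad\text{for all admissible }\beta.
\end{equation}
Take $\beta_j$ to be the point of the disc of radius $R_j$ closest to $\alpha_j$. As $\Delta$ is unitary, we obtain
\begin{equation}\label{pointwise}
|w_M|\le K^2\prod_{j\le M}\kappa_j,\qquad\kappa_j=\exp\left[2(|\alpha_j|-R_j)_+^2\right].
\end{equation}
A radial integration gives
\begin{equation}\label{radial}
\int\kappa_j\,dW_0=1-e^{-2R_j^2}+4\int_{R_j}^\infty dr\,r\,e^{-4R_jr+2R_j^2}=1+\frac{e^{-2R_j^2}}{4R_j^2}.
\end{equation}
By monotone convergence, $\kappa=\big(\prod_j\kappa_j\big)W_0$ is a finite measure of mass at most $e^{\sigma/4}$.

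Consider the signed measures $w_MW_0$, each on the $\sigma$-algebra generated by $\alpha_1,\dots,\alpha_M$. They are consistent, because their Fourier transforms are. Their densities with respect to $\kappa$ thus form a martingale, which is bounded by $K^2$ because of (\ref{pointwise}) and $\kappa_j\ge1$. Its limit defines a signed measure $W_\Psi$ with these marginals and with $|W_\Psi|\le K^2\kappa$.

This measure satisfies (\ref{def}) whenever finitely many modes are involved. Both sides of (\ref{def}) are continuous in the norm $\|\omega^{-1/2}f\|+\|\omega^{1/2}g\|$, the left one because $W_\Psi$ is absolutely continuous with respect to $W_0$. Hence (\ref{def}) holds in general. Moreover, $w_M$ is the conditional expectation of $dW_\Psi/dW_0$ given the first $M$ modes. We have shown the following.

\medskip
\emph{Under condition (\ref{criterion}), the state $\Psi$ has a Wigner functional, and}
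\begin{equation}\label{existence}
W_\Psi=\Big(\lim_{M\to\infty}w_M\Big)W_0,\qquad|W_\Psi|\le K^2\kappa,\qquad\|W_\Psi\|\le K^2e^{\sigma/4}.
\end{equation}
\emph{The limit exists almost everywhere and in $L^1(W_0)$.}
\medskip

Only the commutation relations of the $a_j$ were used, so the criterion applies to any bosonic Fock space. For $\Psi=a_1^\dagger1$, equation (\ref{shiftid}) with $\beta=\alpha$ gives $W_\Psi=(4|\alpha_1|^2-1)W_0$, the normalized form of the one-particle functional of \cite{CS}. Its total variation is $4e^{-1/2}-1>1$. The free state with one particle in each of the $M$ lowest modes then has energy $O(M^2)$ and total variation $(4e^{-1/2}-1)^M$. Thus no power of the energy controls $\|W\|$, even for the free field.

\section{Interacting scalar field}

We now verify (\ref{criterion}) for every vector in the range of $e^{-\tau H}$. The operator $S_\beta$ will become a complex translation of the Euclidean field, which changes only the lower order coefficients of the interaction.

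\subsection{Stability}

We need the usual stability bound with variable coefficients \cite[Section 8.6]{GJ}. We recall Nelson's argument for it, in order to check that the constants do not depend on $L$. For $a>0$ and bounded real functions $f_i$ on $[0,\tau]\times\T$, put
\begin{equation}
X=\int_{[0,\tau]\times\T}\Big(a\wick{\Phi^D}+\sum_{i<D}f_i\wick{\Phi^i}\Big),\qquad N=\tau L+\sum_{i<D}\int|f_i|^{D/(D-i)}.
\end{equation}
Divide the region into congruent rectangles $B$ with sides between $\frac12\min(1,\tau_0)$ and $1$. Write $X=\sum_BX_B$ and $N_B=1+\sum_i\int_B|f_i|^{D/(D-i)}$, so that $\sum_BN_B\le CN$. Let $X_{B,\Lambda}$ be obtained by mollifying the field at length $1/\Lambda$, with $\Lambda\ge2$.

The covariance of $\Phi$ is a sum over periodic images of the planar covariance, which has a logarithmic singularity and decays exponentially. Consequently, uniformly in $L\ge1$, the mollified field has variance at most $C\log\Lambda$, and the mollified covariances converge in every $L^r$, $r<\infty$, as a negative power of $\Lambda$. It follows that, for some $\delta>0$,
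\begin{equation}
X_{B,\Lambda}\ge-C\big(N_B+\log^{D/2}\Lambda\big),\qquad\|X_B-X_{B,\Lambda}\|_2\le CN_B\Lambda^{-\delta},\qquad\|X_B\|_2\le CN_B.
\end{equation}
The first bound comes from expanding the Wick powers and applying Young's inequality for products at each point. The other two come from Wick's theorem and Young's convolution inequality, with the coefficients in $L^{D/(D-1)}(B)$ and the powers of the covariances in $L^{D/2}$.

By (iii), the probability that $|X_B-X_{B,\Lambda}|>N_B$ is at most $C\exp(-c\Lambda^{2\delta/D})$. Choosing $\Lambda$ as a function of $y\ge0$, the probability that $X_B<-CN_B-y$ is at most $C\exp(-c\,e^{cy^{2/D}})$. Hence $\|e^{-X_B}\|_q\le e^{CN_B}$ for each $q<\infty$.

To combine the rectangles, take smooth cutoffs $\zeta_B$, equal to one near $B$, with bounded gradients and bounded overlap. Then $\sum_B\|\zeta_Bg\|_+^2\le p\|g\|_+^2$ for a constant $p$. By duality, $\|\sum_Bg_B\|_-^2\le p\sum_B\|g_B\|_-^2$ whenever $g_B$ is supported in $B$. This is the hypothesis of (iv), and we conclude that
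\begin{equation}\label{stability}
\|e^{-X}\|_q\le e^{CN},\qquad\|X\|_q\le CN,
\end{equation}
with $C$ depending on $a$ but not on the $f_i$. The second bound also holds for complex $f_i$.

By (ii), (iii) and H\"older's inequality, (\ref{stability}) with $\tau=1$ bounds the norms of $e^{-(H_0+2V)}$ and $e^{-(H-\phi(f))}$. Since $D/(D-1)\le4/3$, we get the following inequalities between forms on $\mathcal C$:
\begin{equation}\label{forms}
H_0\le2H+CL,\qquad\phi(f)\le H+C\Big(L+\int_\T|f|^{4/3}\Big).
\end{equation}
We also have $E_0\le\langle1,H1\rangle=P(0)L\le CL$.

\subsection{Complex translations}

Fix a smooth function $0\le\zeta\le1$ that equals one on $(-\infty,\frac12]$ and zero on $[1,\infty)$. Given $\beta$, define
\begin{equation}
h=\sqrt2\sum_j\bar\beta_j\,\omega^{-1/2}b_j,\qquad v(t)=e^{-|t|\omega}h,\qquad u=\zeta(t/\tau)\,v,\qquad k=v-u.
\end{equation}
Thus $u$ vanishes at time $\tau$, while $k$ is smooth and vanishes for $t\le\tau/2$. We introduce an operator $T_\beta$ through the path integral
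\begin{equation}\label{T}
\langle F,T_\beta G\rangle=\E\left[\overline{F(\Phi_0)}\,Y_\beta\,G(\Phi_\tau)\right],\qquad Y_\beta=e^{-\lambda U(\Phi+u)}\,e^{\Phi(\Gamma k)-\frac12(k,\Gamma k)}.
\end{equation}
The real part of $U(\Phi+u)$ has the form of $X$, with the leading coefficient of $P$ and with $|f_i|\le C(1+|u|)^{D-i}$. The second factor of $Y_\beta$ has $L^q$ norm at most $\exp(q\|k\|_+^2/2)$. Let $p'$ be the exponent conjugate to $2/(1+e^{-m\tau_0})$. Then (iii) and (\ref{stability}) give
\begin{equation}\label{Tbound}
\|T_\beta\|\le\|Y_\beta\|_{p'}\le\exp\left[C\Big(\tau L+\int_{[0,\tau]\times\T}|u|^D+\|k\|_+^2\Big)\right].
\end{equation}

For real $\beta$, the operator $S_\beta$ acts on $L^2(\mu)$ as $\Psi(\phi)\mapsto\Psi(\phi+h)$. By the independence in (ii), translating $\Phi_0$ by $h$ translates $\Phi$ by $v$. Therefore, for a coherent vector $F$,
\begin{equation}\label{CM}
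\langle e^{2\beta\cdot a^\dagger}F,e^{-\tau H}G\rangle=\E\left[\overline{F(\Phi_0)}\,e^{-U(\Phi+v)}\,G(\Phi_\tau+v(\tau))\right]=\langle F,T_\beta G\rangle.
\end{equation}
The second equality is the Cameron--Martin formula for the translation by $k$, using $k(0)=0$ and $k(\tau)=v(\tau)$.

The first and last members of (\ref{CM}) are entire functions of $\bar\beta$. For the last one, this holds because the integrand is entire and is locally bounded in $L^1$ by (\ref{Tbound}). They agree for real $\beta$, hence for all $\beta$. By the definition of $S_\beta$ as an adjoint, the range of $e^{-\tau H}$ lies in its domain, and
\begin{equation}\label{ST}
S_\beta\,e^{-\tau H}=T_\beta.
\end{equation}

\subsection{Wavelet modes}

It remains to bound (\ref{Tbound}) uniformly over admissible $\beta$. Plane waves are unsuitable, since they can all add in phase at one point. We use wavelets, which have a long history in constructive field theory \cite{BF}.

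Meyer's scaling function $\varphi$ and wavelet $\psi$ are real Schwartz functions. Their Fourier transforms have compact support, and that of $\psi$ vanishes near the origin. The $L$-periodizations of
\begin{equation}
\ell^{-1/2}\varphi(x/\ell-i)\quad(0\le i<n),\qquad\ell^{-1/2}2^{s/2}\psi(2^sx/\ell-i)\quad(s\ge0,\ 0\le i<2^sn)
\end{equation}
form an orthonormal basis of $L^2(\T)$ \cite{Meyer}, which we take as $(b_j)$. Let $s_j$ be the level $s$ of $b_j$, with $s_j=0$ for the scaling functions. Each level contains at most $2^{s+1}L$ modes. For $R\ge1$ we choose
\begin{equation}\label{radii}
R_j=R\sqrt{1+s_j},\qquad\text{so that}\qquad\sigma\le2L\sum_{s\ge0}2^se^{-2R^2(1+s)}\le3Le^{-2R^2}.
\end{equation}

On the real line, and for $t\ge0$, the operator $e^{-t\omega}\omega^{-1/2}$ maps the wavelet with labels $(s,i)$ to $\psi_{s,t}(2^sx/\ell-i)$, where
\begin{equation}
\hat\psi_{s,t}(\xi)=\hat\psi(\xi)\,\varpi^{-1/2}e^{-2^st\varpi/\ell},\qquad\varpi=(\xi^2+m^2\ell^24^{-s})^{1/2}.
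\end{equation}
On the support of $\hat\psi$, the function $\varpi$ is bounded above and below and has bounded derivatives, uniformly in $s$ and $\ell$. Two integrations by parts give $|\psi_{s,t}(y)|\le Ce^{-c2^st}/(1+y^2)$. A derivative in $t$ or $x$ costs a factor $C2^s$. The scaling functions obey the same bounds, because $m>0$.

Periodization commutes with functions of $\omega$. Summing over $i\in\mathbb Z$, we find for admissible $\beta$ and $t>0$ that
\begin{equation}
|v|\le CR\sum_{s\ge0}\sqrt{1+s}\;e^{-c2^st},\qquad|\nabla v|\le CR\sum_{s\ge0}\sqrt{1+s}\;2^se^{-c2^st}.
\end{equation}
The norm of $e^{-c2^st}$ in $L^D(0,\infty)$ is $C2^{-s/D}$, so the first series converges in that space. For $t\ge\tau_0/2$, both series decay exponentially in $t$. Therefore
\begin{equation}\label{uk}
\int_{[0,\tau]\times\T}|u|^D\le CR^DL,\qquad\|k\|_+^2\le CR^2Le^{-c\tau}.
\end{equation}

\subsection{Stationary states}

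Take $R=1$ and $\tau_0=\tau$. Equations (\ref{Tbound}), (\ref{ST}) and (\ref{uk}) show that every unit vector $\Psi\in\mathrm{Dom}(e^{\tau H})$ satisfies (\ref{criterion}) with $K=e^{CL}\|e^{\tau H}\Psi\|$. For a mixed state $\rho=\sum_i\rho_i|\Psi_i\rangle\langle\Psi_i|$, we add the measures (\ref{existence}) and use $\sum_i\rho_i\|e^{\tau H}\Psi_i\|^2=\tr(\rho e^{2\tau H})$. This proves the first result.

\medskip
\emph{Let $\tau>0$. Every state with $\tr(\rho e^{2\tau H})<\infty$ has a Wigner functional. It is absolutely continuous with respect to $W_0$, and}
\begin{equation}\label{resultA}
\|W_\rho\|\le e^{CL}\tr\left(\rho\,e^{2\tau H}\right),
\end{equation}
\emph{where $C$ depends only on $m$, $P$ and $\tau$.}
\medskip

The trace in (\ref{resultA}) is conserved, so such a state has a Wigner functional at all times, with the same bound. A thermal state at temperature $\Theta$ is covered by $\tau=1/(4\Theta)$. Indeed, (\ref{forms}) gives $\tr e^{-H/2\Theta}\le e^{CL}\tr e^{-H_0/4\Theta}\le e^{CL}$, while $\tr e^{-H/\Theta}\ge e^{-E_0/\Theta}\ge e^{-CL}$. Its total variation is thus at most $e^{CL}$, with $C$ depending on $\Theta$.

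For an eigenstate $H\Psi=E\Psi$, we can put $\beta=\alpha^M=(\alpha_1,\dots,\alpha_M)$ in (\ref{shiftid}). This expresses the Wigner functional through the path integral (\ref{T}):
\begin{equation}\label{formula}
W_\Psi=e^{2\tau E}\lim_{M\to\infty}\left\langle T_{\alpha^M}\Psi,\,\Pi_M\,T_{\alpha^M}\Psi\right\rangle\,W_0.
\end{equation}

Finally, we check the star-eigenvalue equation. Let $\hat H_\Lambda$ be the Hamiltonian with both terms truncated to momenta of modulus at most $\Lambda$. Its Weyl symbol $H_\Lambda$ is a polynomial in finitely many $\alpha_j,\bar\alpha_j$, since each Fourier mode overlaps finitely many wavelets. It is integrable against $W_\Psi$, because $\kappa$ has exponential tails in each $\alpha_j$. For $G=e^{i\phi(f)+i\pi(g)}$, with Weyl quantization $\hat G$, differentiation of (\ref{def}) gives $\int G\star H_\Lambda\,dW_\Psi=\langle\Psi,\hat G\hat H_\Lambda\Psi\rangle$, and likewise in the opposite order. By (i), $\hat H_\Lambda\Psi\to E\Psi$. Hence
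\begin{equation}
\lim_{\Lambda\to\infty}\int G\star H_\Lambda\,dW_\Psi=\lim_{\Lambda\to\infty}\int H_\Lambda\star G\,dW_\Psi=E\int G\,dW_\Psi,
\end{equation}
which is the weak form of $H\star W_\Psi=W_\Psi\star H=E\,W_\Psi$.

\section{Vacuum negativity}

Equation (\ref{resultA}) and $E_0\le CL$ give $\log\|W_\Omega\|\le CL$. For the opposite inequality, Hudson's theorem cannot be applied region by region, because the reduced states are mixed and correlated. Instead, we select some local modes and condition on the rest of the field configuration. The selected modes are then in a pure state. We will show that its marginals are far from Gaussian, and that a random selection makes it close enough to a product.

\subsection{Local modes}

Fix a smooth, real, even function $e$ with support in $(-\frac12,\frac12)$ and $\|e\|_2=1$. For $j=1,\dots,n$, let $e_j(x)=e(x-j\ell)$, $q_j=\phi(e_j)$ and $p_j=\pi(e_j)$. These are $n$ canonical pairs. Let $\nu=\Omega^2\mu$ be the vacuum distribution of the field, which is translation invariant. We need two bounds that are uniform in $L$.

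The first concerns the momenta. If $a(f)$ denotes the annihilation operator of the one-particle vector $f$, then
\[
\|\hat p_j\Omega\|^2\le2\|a(\omega^{1/2}e_j)\Omega\|^2+(e_j,\omega e_j).
\]
The last term is at most $(\|e'\|_2^2+m^2)^{1/2}$. Since the $e_j$ are orthonormal, $\sum_j\|a(\omega^{1/2}e_j)\Omega\|^2\le\langle\Omega,H_0\Omega\rangle$, which is at most $CL$ by (\ref{forms}). Translation invariance gives $\|\hat p_j\Omega\|^2\le C$.

The second concerns the tails of $q_j$. Put $Q=\sum_jq_j$. If $g$ is real and bounded, with two bounded derivatives, then $g(Q)\Omega\in\mathcal C$, and the double commutator identity gives
\begin{equation}
\langle g(Q)\Omega,(H-E_0)\,g(Q)\Omega\rangle=\frac n2\int g'(Q)^2\,d\nu.
\end{equation}
We insert this vector in the second inequality of (\ref{forms}), with $f=y\sum_je_j$ and $y\in\R$. We then let $g(Q)$ approach $e^{tQ/2}$, which is allowed because $\Omega\in L^4(\mu)$. The outcome is
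\begin{equation}
y\,\frac{d}{dt}\log\int e^{tQ}d\nu\le n\left(\frac{t^2}{8}+C+C|y|^{4/3}\right).
\end{equation}
Taking $y=\pm(1+|t|^{3/2})$ and integrating in $t$, we obtain
\begin{equation}\label{global}
\log\int e^{tQ}d\nu\le Cn\left(1+|t|^{3/2}\right).
\end{equation}

We pass to a single mode by the chessboard argument \cite{FILS}. The measure $\nu$ is reflection positive for every reflection of the circle. To see this, note that at frequency $k_0$ the covariance of $\Phi$ between $x$ and $-x'$, for $x,x'\in[0,L/2]$, is a positive multiple of $\cosh[(k_0^2+m^2)^{1/2}(L/2-x-x')]$. This kernel is positive semidefinite, so the Gaussian field is reflection positive. The interaction is the sum of a term on one half of the cylinder and its mirror image, so it preserves this property. The property passes to $\nu$ because $\Omega=\lim_{t\to\infty}e^{-tH}1/\|e^{-tH}1\|$.

Let $I_r=\int\exp[t(q_1+\dots+q_r)]\,d\nu$. For $r\le n/2$, the Schwarz inequality for the reflection at $(r+\frac12)\ell$ gives $I_r^2\le I_{2r}$. Since $n$ is a power of two, $I_1^n\le I_n$. Thus $\int e^{tq_j}d\nu\le\exp[C(1+|t|^{3/2})]$ by (\ref{global}), and Markov's inequality yields $\nu(|q_j|>y)\le Ce^{-cy^3}$. In summary, there are $b,J>0$, independent of $L$, such that
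\begin{equation}\label{local}
\|\hat p_j\Omega\|^2\le J,\qquad\int e^{b|q_j|^3}d\nu\le J.
\end{equation}
The second bound is where the interaction is essential, as it fails for every Gaussian state.

\subsection{Witnesses}

Consider the set of one-mode wave functions
\begin{equation}
\mathcal K=\left\{\chi\in L^2(\R):\ \|\chi\|=1,\ \|\chi'\|^2\le4J,\ \int dq\,e^{b|q|^3}|\chi|^2\le4J\right\}.
\end{equation}
It is compact by Rellich's criterion, and it contains no Gaussian. Let $\chi\in\mathcal K$. By Hudson's theorem its Wigner function is negative somewhere, so by Bochner's theorem its characteristic function is not positive definite. In other words, there is a trigonometric polynomial $g=|\sum_rc_re^{i(x_rq+y_rp)}|^2\ge0$ whose Weyl quantization satisfies $\langle\chi,\hat g\chi\rangle<0$.

The operator $\hat g$ is bounded and self-adjoint. For small $\varepsilon>0$, the function $G=1-\varepsilon g$ therefore satisfies
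\begin{equation}
0\le G\le1,\qquad\hat G\ge\tfrac12,\qquad\langle\chi,\hat G^{-1}\chi\rangle=1+\varepsilon\langle\chi,\hat g\chi\rangle+O(\varepsilon^2)<1.
\end{equation}
The last inequality persists, with a margin, in a neighbourhood of $\chi$. Also, $\hat G\ge|\chi\rangle\langle\chi|/\langle\chi,\hat G^{-1}\chi\rangle$ by the Schwarz inequality. By compactness, there are $\gamma>0$ and a finite list of trigonometric polynomials $0\le G\le1$ such that, for each $\chi\in\mathcal K$, one of them obeys
\begin{equation}\label{witness}
\hat G\ge e^{\gamma}\,|\chi\rangle\langle\chi|.
\end{equation}
The number $\gamma$ depends only on $b$ and $J$. Inequality (\ref{witness}) is a continuous-variable version of the dual description of the min-thauma of Wang, Wilde and Su \cite{WWS}. It is useful because it can be multiplied over modes.

For $A\subset\{1,\dots,n\}$, write $q_A=(q_j)_{j\in A}$ and $\xi_A=\phi-\sum_{j\in A}q_je_j$. Under $\mu$, the conditional law of $q_A$ given $\xi_A$ is a nondegenerate Gaussian. Multiplication by the square root of its density represents $L^2(\mu)$ as a direct integral, over $\xi_A$, of copies of $L^2(\R^A)$. In each copy, $\hat q_j$ and $\hat p_j$, $j\in A$, are the ordinary position and momentum operators. Since $\Omega>0$, its normalized component is $\psi_A=\sqrt{\rho_A}$, where $\rho_A$ is the conditional density of $q_A$ given $\xi_A$ under $\nu$.

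For a trigonometric polynomial $G(q_A,p_A)$ and a bounded measurable function $F$, we have
\begin{equation}\label{conditional}
\int F(\xi_A)\,G\,dW_\Omega=\int F(\xi_A)\,\langle\psi_A,\hat G\psi_A\rangle\,d\nu.
\end{equation}
Indeed, for $F=e^{i\xi_A(f)}$ this is (\ref{def}), because $\hat\xi_A(f)$ commutes with $\hat q_j$ and $\hat p_j$ for $j\in A$. Both sides define finite measures in $\xi_A$, which are determined by their Fourier transforms.

Let $\chi_{A,j}$ be the square root of the $j$-th marginal of $\rho_A$. The Schwarz inequality gives $\|\chi_{A,j}'\|\le\|\partial_j\psi_A\|$. Hence (\ref{local}) implies
\begin{equation}\label{marginals}
\int\|\chi_{A,j}'\|^2\,d\nu\le J,\qquad\int d\nu\int dq\,e^{b|q|^3}\chi_{A,j}^2\le J.
\end{equation}
By Markov's inequality, $\chi_{A,j}\in\mathcal K$ with probability at least $\frac12$. The number $Z_A$ of indices $j\in A$ with $\chi_{A,j}\in\mathcal K$ thus has mean at least $|A|/2$.

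When $\chi_{A,j}\in\mathcal K$, let $G_j$ be the first polynomial in our list that satisfies (\ref{witness}) for it. Otherwise let $G_j=1$, so that $\hat G_j\ge|\chi_{A,j}\rangle\langle\chi_{A,j}|$. These choices are measurable functions of $\xi_A$ with finitely many values. We may therefore apply (\ref{conditional}) to $\prod_{j\in A}G_j(q_j,p_j)$, which lies between zero and one:
\begin{equation}\label{overlap}
\|W_\Omega\|\ge\int\Big\langle\psi_A,\bigotimes_{j\in A}\hat G_j\,\psi_A\Big\rangle\,d\nu\ge\int e^{\gamma Z_A}\Big\langle\psi_A,\bigotimes_{j\in A}\chi_{A,j}\Big\rangle^2d\nu.
\end{equation}

We estimate the overlap by conditional differential entropies under $\nu$, denoted by $\ent(\cdot|\cdot)$. There are constants $\ent_\pm$, independent of $L$ and $A$, such that
\begin{equation}\label{entropy}
\ent_-\le\ent(q_j|\xi_A)\le\ent_+\qquad(j\in A).
\end{equation}
The upper bound holds because (\ref{local}) bounds the variance of $q_j$. The lower one, with $\ent_-=-\frac12\log J$, follows from $\|\chi\|_\infty^2\le\|\chi\|\|\chi'\|$, Jensen's inequality and (\ref{marginals}). By the chain rule, $\ent(q_A|\xi_A)$ is finite too.

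For two probability densities, Jensen's inequality gives $2\log\int\sqrt{\rho\rho'}\ge-\int\rho\log(\rho/\rho')$. Using this in (\ref{overlap}), together with Jensen's inequality for $\nu$, we find for every $A$ that
\begin{equation}\label{key}
\log\|W_\Omega\|\ge\frac\gamma2|A|-\Big[\sum_{j\in A}\ent(q_j|\xi_A)-\ent(q_A|\xi_A)\Big].
\end{equation}

\subsection{Random selection}

The bracket in (\ref{key}) measures the correlation between the selected modes. We control it by choosing $A$ at random. The idea that random conditioning removes correlations comes from information theory \cite{Montanari,RT}.

Let $t_1,\dots,t_n$ be independent and uniform on $[0,1]$, and let $A_t=\{j:t_j\le t\}$. Denoting the average over these labels by $\mathrm{Av}$, define
\begin{equation}
\eta(t)=\frac1n\sum_{j=1}^n\mathrm{Av}\,\ent\big(q_j\,|\,\xi_{A_t\cup\{j\}}\big),\qquad\bar\eta(t)=\frac1t\int_0^t ds\,\eta(s).
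\end{equation}
Both are polynomials in $t$, with values in $[\ent_-,\ent_+]$ for $0<t\le1$. The set $A_t\cup\{j\}$ does not depend on $t_j$, so the sum in (\ref{key}), for $A=A_t$, has average $nt\,\eta(t)$.

For the joint entropy, note that knowing $\xi_A$ and $q_j$ is the same as knowing $\xi_{A\setminus\{j\}}$. If we reveal the selected modes in decreasing order of their labels, the chain rule reads
\begin{equation}
\ent(q_{A_t}|\xi_{A_t})=\sum_{j:\,t_j\le t}\ent\big(q_j\,|\,\xi_{A_{t_j}}\big).
\end{equation}
Its average is $n\int_0^tds\,\eta(s)=nt\,\bar\eta(t)$. Since $\eta-\bar\eta=t\bar\eta'$, the average of (\ref{key}) is
\begin{equation}
\frac1n\log\|W_\Omega\|\ge\frac{\gamma t}{2}-t^2\,\bar\eta'(t),\qquad0<t\le1.
\end{equation}
We divide by $t^2$ and integrate from $t_*$ to $1$. As $\log\|W_\Omega\|\ge0$, this gives
\begin{equation}
\frac{1}{nt_*}\log\|W_\Omega\|\ge\frac\gamma2\log\frac1{t_*}-(\ent_+-\ent_-).
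\end{equation}
For $t_*=\exp[-1-2(\ent_+-\ent_-)/\gamma]$, the right-hand side equals $\gamma/2$. Since $n>L/2$, we have proved the second result, with $c=\gamma t_*/4$.

\medskip
\emph{There are constants $0<c\le C<\infty$, depending only on $m$ and $P$, such that}
\begin{equation}\label{resultB}
cL\le\log\|W_\Omega\|\le CL\qquad\text{\emph{for all }}L\ge1.
\end{equation}

\section{Weak coupling}

We now restore $\lambda\in(0,1]$ and keep $P$ and $L$ fixed. In this section the constants may depend on $L$, but not on $\lambda$ or on the parameter $\varepsilon$ below. We will show that $W_\Omega$ is nonnegative on the region $\mathcal B=\{|\alpha_j|\le R_j\text{ for all }j\}$, with the radii (\ref{radii}) and
\begin{equation}
\tau_0=1,\qquad\tau=R=\varepsilon\lambda^{-1/D}.
\end{equation}
Here $0<\varepsilon\le1$, and $\lambda$ is small enough that $R\ge1$.

Let $\beta$ be admissible, and abbreviate $U=U(\Phi+u)$. By (\ref{stability}) and (\ref{uk}), $\|U\|_q\le CR^D$ and $\|e^{-U}\|_q\le e^{CR^D}$. Jensen's inequality gives $\|e^{-yU}\|_q\le\|e^{-U}\|_q^y$ for $0\le y\le1$. Hence
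\begin{equation}
\|e^{-\lambda U}-1\|_q\le\int_0^\lambda dy\,\|U\|_{2q}\,\|e^{-yU}\|_{2q}\le C\lambda R^De^{C\lambda R^D}\le C\varepsilon^D.
\end{equation}
Moreover, $\|k\|_+^2\le CR^2e^{-cR}$. The second factor of $Y_\beta$ in (\ref{T}) thus tends to one in every $L^q$ as $R\to\infty$, uniformly in $\beta$.

We have $\|T_\beta-e^{-\tau H_0}\|\le\|Y_\beta-1\|_{p'}$ by (iii), and $\|e^{-\tau H_0}-|1\rangle\langle1|\|=e^{-m\tau}$. Fixing $\varepsilon$ small, and then taking $\lambda$ small, we obtain
\begin{equation}\label{close}
\big\|T_\beta-|1\rangle\langle1|\big\|\le\tfrac1{10}\qquad\text{for all admissible }\beta.
\end{equation}
Since $T_0=e^{-\tau H}$, the case $\beta=0$ gives $e^{-\tau E_0}\ge\frac9{10}$ and $\langle1,\Omega\rangle\ge\frac8{10}$. Using $\Pi_M1=1$, we deduce that
\begin{equation}
\langle T_\beta\Omega,\Pi_MT_\beta\Omega\rangle\ge\tfrac{64}{100}-\tfrac2{10}-\tfrac1{100}>0,\qquad\|S_\beta\Omega\|\le\tfrac{11}{9}.
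\end{equation}
The first inequality and (\ref{formula}) show that $W_\Omega\ge0$ on $\mathcal B$. The second and (\ref{existence}) show that $|W_\Omega|\le2\kappa$. The quantity $\|W_\Omega\|-1$ is twice the negative mass, and $\kappa=W_0$ on $\mathcal B$. Therefore
\begin{equation}
\|W_\Omega\|-1\le4\kappa(\mathcal B^c)\le4\Big[e^{\sigma/4}-\prod_j\big(1-e^{-2R_j^2}\big)\Big]\le4\big(e^{\sigma/4}-1+\sigma\big)\le Ce^{-2R^2}.
\end{equation}
Together with (\ref{resultB}), applied to $\lambda P$, this proves the third result.

\medskip
\emph{For fixed $m$, $P$ and $L$, there are $c,C>0$ such that, for all sufficiently small $\lambda>0$,}
\begin{equation}\label{resultC}
0<\|W_\Omega\|-1\le C\exp\left(-c\lambda^{-2/D}\right).
\end{equation}

\section{Conclusions}

We have extended the Wigner functionals of free scalar fields to the $P(\phi)_2$ models, at arbitrary coupling and with the ultraviolet cutoff removed. Every state with a finite exponential moment of the energy is represented by an integrable density times the free vacuum functional. For energy eigenstates, the functional is given by (\ref{formula}) and solves the star-eigenvalue equation in weak form.

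The free vacuum functional is a probability measure, whereas the interacting one has extensive logarithmic negativity. If phase space is sampled with weight $|W_\Omega|$, the average sign is $1/\|W_\Omega\|$, which by (\ref{resultB}) decays exponentially in the volume. By (\ref{resultC}), the negativity vanishes to every order in $\lambda$ at fixed volume, so no power series in the coupling can give its size.

The results on interacting fields concern a scalar field on a circle, with bounds uniform in its length. Our constant $c$ in (\ref{resultB}) comes from a compactness argument and is not explicit. We have not shown that $L^{-1}\log\|W_\Omega\|$ converges, nor that the exponent $2/D$ is optimal. Interacting fermions, and higher dimensions where the Fock representation is no longer adequate, require further ideas.

\end{document}
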